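\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\baselineskip16pt
\title[Canonical components detect fibering of two-bridge knots]
{Canonical components detect fibering of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\SL_2(\BC)$-character of a knot group is called monic if its twisted Alexander polynomial is monic. A conjecture of Dunfield, Friedl and Jackson predicts that the canonical component of a non-fibered hyperbolic knot contains only finitely many monic characters. We prove this prediction for all hyperbolic two-bridge knots. We also prove the conjecture itself for every such knot with irreducible Riley polynomial, and its adjoint analogue for all of them.
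\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the conjecture of Dunfield, Friedl and Jackson \cite{DFJ} that the hyperbolic torsion polynomial of a knot detects both genus and fibering. Let $K \subset S^3$ be a hyperbolic knot with genus $g$ and knot group $G$. Each representation $\rho: G \to \SL_d(\BC)$ has a twisted Alexander polynomial $\Delta_{K,\rho}(t)$, see \cite{Wa}. If $K$ is fibered, then $\Delta_{K,\rho}$ has degree $d(2g-1)$ and is monic, by which we mean that its leading coefficient is $\pm 1$ \cite{GKM}. Let $\rho_0: G \to \SL_2(\BC)$ be a lift of the holonomy of the complete hyperbolic structure. The conjecture says that $\Delta_{K,\rho_0}$ always has degree $4g-2$, and that it is monic only if $K$ is fibered.

The character of $\rho_0$ lies on a curve $X_0$ in the $\SL_2(\BC)$-character variety of $G$, called a canonical component. The coefficients of $\Delta_{K,\rho}$ are regular functions on $X_0$ \cite{DFJ}. The conjecture therefore predicts that, for a non-fibered knot, only finitely many characters on $X_0$ have monic twisted Alexander polynomial.

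For two-bridge knots, the genus part of the conjecture was proved by Agol and Dunfield \cite{AD}. The fibering part is known for special families, such as twist knots \cite{Mo} and certain double twist knots \cite{MT}. Kim and Morifuji \cite{KM} showed that every non-fibered two-bridge knot has \emph{some} curve of characters with only finitely many monic characters; see also \cite{KKM}. Their curve is found through a reducible character. The character variety of a two-bridge knot can have many components, and their argument does not identify this curve with $X_0$.

Using the dihedral representations that come from spherical geometry, we settle the question on the canonical component for all two-bridge knots.

\begin{thm} \label{main}
Let $K$ be a hyperbolic two-bridge knot of genus $g$, and let $X_0$ be a canonical component of its character variety. If $K$ is not fibered, then for all but finitely many characters on $X_0$ the twisted Alexander polynomial has degree $4g-2$ and is not monic. Consequently, $K$ is fibered if and only if $X_0$ contains infinitely many monic characters.
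\end{thm}

By Thurston's hyperbolic Dehn filling theorem, it follows that for all but finitely many slopes $r$, the holonomy of $r$-surgery on $K$ gives a twisted Alexander polynomial that detects the genus and the fibering of $K$.

Theorem \ref{main} does not exclude that $\rho_0$ is one of the finitely many exceptions, and we do not prove the original conjecture for all two-bridge knots. At $\rho_0$ itself we obtain the following.

\begin{thm} \label{second}
Let $K$ be a hyperbolic two-bridge knot of genus $g$ and determinant $p$.
\begin{enumerate}
\item If the Riley polynomial of $K$ is irreducible over $\BQ$, then $\Delta_{K,\rho_0}$ has degree $4g-2$, and it is monic if and only if $K$ is fibered. The hypothesis holds whenever $p$ is prime and $2$ generates $(\BZ/p)^\times/\{\pm 1\}$.
\item With no further hypothesis, $\Delta_{K,\Ad \rho_0}$ has degree $6g-3$, and it is monic if and only if $K$ is fibered.
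\end{enumerate}
\end{thm}

We remark that dihedral characters were already used in \cite{KM} to bound the number of monic characters, under arithmetic conditions on the knot. Irreducibility of the Riley polynomial was used in \cite{Mo, MT} for the families treated there, and the criterion in (1) goes back to Riley \cite{Ri}. The adjoint polynomials of genus one two-bridge knots were computed in \cite{Tr}.

Our proofs rest on a product formula for the leading coefficient of $\Delta_{K,\rho}$. It is an explicit algebraic counterpart of the decomposition into books of $I$-bundles used in \cite{AD}. Known results on cone manifolds give two continuous families of $\SU(2)$-characters on $X_0$, each ending at a dihedral character. The leading coefficient may equal $1$ at one of these endpoints. The main point is to show that, for a non-fibered knot, its value at one of them has a Galois conjugate greater than $1$.

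In Section 2 we derive the product formula and estimate it at dihedral and parabolic representations. Section 3 contains the proofs of the two theorems.

\section{Leading coefficient of the twisted Alexander polynomial}

Every two-bridge knot has a Conway form $K=C(2a_1,\dots,2a_n)$, where $n$ is even and the $a_i$ are non-zero integers. Write
$$
\pm\frac{p}{q} = 2a_1+\cfrac{1}{2a_2+\cfrac{1}{\ddots+\cfrac{1}{2a_n}}}
$$
in lowest terms with $p>0$. Then $p$ is odd and is the determinant of $K$, and the double branched cover of $K$ is the lens space $L(p,q)$ up to orientation. The genus of $K$ is $g=n/2$, and $K$ is fibered if and only if $|a_i|=1$ for all $i$. If $q \equiv \pm 1 \pmod p$ then $K$ is a torus knot. For these facts see \cite[Chapter 12]{BZ}. We do not need to distinguish $K$ from its mirror image.

\begin{lemma} \label{pres}
The group $G$ has a presentation with generators $\mu,\gamma_1,\dots,\gamma_n$ and the following relations for $1 \le i \le n$, in which $\gamma_0=\gamma_{n+1}=1$:
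\begin{equation} \label{rel}
\begin{cases}
\gamma_{i+1}\,\gamma_i^{a_i} = \mu\,\gamma_i^{a_i}\mu^{-1}\,\gamma_{i-1} & \text{if $i$ is odd},\\
\gamma_i^{a_i}\,\gamma_{i+1} = \gamma_{i-1}\,\mu^{-1}\gamma_i^{a_i}\,\mu & \text{if $i$ is even}.
\end{cases}
\end{equation}
Here $\mu$ is a meridian and each $\gamma_i$ is null-homologous. The presentation complex is simple homotopy equivalent to the exterior of $K$.
\end{lemma}

\begin{proof}
The knot $K$ is obtained from the $4$-braid $\sigma_2^{2a_1}\sigma_1^{-2a_2}\cdots\sigma_2^{2a_{n-1}}\sigma_1^{-2a_n}$ by joining the strands $(1,2)$ and $(3,4)$ at the top, and $(2,3)$ and $(1,4)$ at the bottom. At any level of the braid, let $A,B,C$ be the standard loops around the first three strands. The product $\mu=ABC$ is a meridian of the fourth strand and does not depend on the level. Put
$$P=AB=\mu C^{-1}, \qquad Q=BC=A^{-1}\mu.$$
The block $\sigma_2^{2a}$ conjugates $B$ and $C$ by $Q^a$. So it fixes $Q$ and replaces $P$ by $\mu Q^a\mu^{-1}PQ^{-a}$. The block $\sigma_1^{-2a}$ conjugates $A$ and $B$ by $P^{-a}$. So it fixes $P$ and replaces $Q$ by $P^{-a}Q\mu^{-1}P^a\mu$.

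Let $\gamma_0$ and $\gamma_1$ be the values of $P$ and $Q$ at the top, and let $\gamma_{i+1}$ be the new value produced by the $i$th block. These elements satisfy \eqref{rel}. The exterior of the two top arcs is a handlebody $H$, in which $\gamma_0=1$, and $\pi_1(H)$ is free on $\mu$ and $\gamma_1$. The exterior of $K$ is obtained by attaching a $2$-handle to $H$ along the curve $\gamma_{n+1}$. Hence $\la \mu,\gamma_1 \mid \gamma_{n+1} \ra$ is the presentation given by a spine. Adding the generators $\gamma_2,\dots,\gamma_n$ with their defining relations, and using these to rewrite the last relation, preserves the simple homotopy type.

In homology, \eqref{rel} reads $\gamma_{i+1}=\gamma_{i-1}$. Since $n+1$ is odd, all $\gamma_i$ vanish there.
\end{proof}

Let $\rho: G \to \SL_d(\BC)$ be a representation. Let $\Phi$ be the ring homomorphism given by $\Phi(\mu)=t\rho(\mu)$ and $\Phi(\gamma_i)=\rho(\gamma_i)$. If $R_1,\dots,R_n$ are the relators in \eqref{rel}, then
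$$
\Delta_{K,\rho}(t)=\frac{\det \big( \Phi(\partial R_i/\partial \gamma_j) \big)_{1\le i,j\le n}}{\det (t\rho(\mu)-I)},
$$
where $\partial$ denotes the Fox derivative. This is a Reidemeister torsion of the exterior, well defined up to a factor $\pm t^k$; see \cite{Wa, Ki}. Its degree is the span of the numerator minus that of the denominator.

For a square matrix $U$ and an integer $m \ge 1$, put $D_m(U)=\det(I+U+\cdots+U^{m-1})$. Define
\begin{equation} \label{c}
c(\rho)=\prod_{i=1}^n D_{|a_i|}\big(\rho(\gamma_i)\big).
\end{equation}
If $K$ is fibered then $c(\rho)=1$.

\begin{lemma} \label{lead}
If $c(\rho)\ne 0$, then $\Delta_{K,\rho}$ has degree $d(2g-1)$ and leading coefficient $\pm c(\rho)$.
\end{lemma}

\begin{proof}
Let $N_i=\Phi(\partial\gamma_i^{a_i}/\partial\gamma_i)$. Since $\det\rho(\gamma_i)=1$, we have $\det N_i=\pm D_{|a_i|}(\rho(\gamma_i))$. The matrix in the numerator is block tridiagonal. By \eqref{rel}, its off-diagonal blocks do not involve $t$, and its $i$th diagonal block is
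$$
\begin{cases}
\big(\rho(\gamma_{i+1})-t\rho(\mu)\big)N_i & \text{if $i$ is odd},\\
\big(I-t^{-1}\rho(\gamma_{i-1}\mu^{-1})\big)N_i & \text{if $i$ is even}.
\end{cases}
$$
Divide the $g$ odd block rows by $t$ and let $t\to\infty$. In the limit, each odd row has only its diagonal block $-\rho(\mu)N_i$. Each even row has diagonal block $N_i$, and its other blocks lie in odd columns. The limit matrix is therefore block triangular when the odd indices are listed first, and its determinant is $\pm c(\rho)$.

In the same way, multiplying the even block rows by $t$ and letting $t \to 0$ gives a matrix of determinant $\pm c(\rho)$. So the highest and lowest terms of the numerator are $\pm c(\rho)t^{dg}$ and $\pm c(\rho)t^{-dg}$. The denominator is monic of degree $d$ and has non-zero constant term.
\end{proof}

For $U\in\SL_2(\BC)$ we have
\begin{equation} \label{D}
D_m(U)=\frac{\tr U^m-2}{\tr U-2}.
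\end{equation}
The right hand side is an integer polynomial of degree $m-1$ in $\tr U$, with value $m^2$ at $\tr U=2$. In particular, $c$ is a regular function on the $\SL_2(\BC)$-character variety.

To estimate $c$, we use two solutions of the recurrence
\begin{equation} \label{rec}
x_{i+1}=x_{i-1}-2a_ix_i \qquad (1\le i\le n).
\end{equation}
Let $(q_i)$ be the solution with $q_0=0$, $q_1=1$. Let $(r_i)$ be the solution with $r_{n+1}=0$, $r_n=1$. Then $r_0/r_1$ is the continued fraction above, so $|r_0|=p$ and we may take $q=r_1$. The expression $q_{i+1}r_i-q_ir_{i+1}$ changes sign when $i$ increases by $1$, and it equals $r_0$ for $i=0$. Hence
\begin{equation} \label{wronskian}
|q_{i+1}r_i-q_ir_{i+1}|=p \qquad (0 \le i \le n).
\end{equation}
In particular $|q_{n+1}|=p$. Moreover,
\begin{equation} \label{cong}
r_i\equiv q\,q_i \pmod p \qquad (0 \le i \le n+1),
\end{equation}
because both sides satisfy \eqref{rec} and they agree modulo $p$ for $i=0,1$.

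Put $u_i=|q_i|$, $v_i=|r_i|$, $\delta_i=u_i-u_{i-1}$ and $\varepsilon_i=v_i-v_{i+1}$. Then $\delta_1=\varepsilon_n=1$, and the triangle inequality applied to \eqref{rec} gives
\begin{equation} \label{growth}
\delta_{i+1}\ge\delta_i+2(|a_i|-1)u_i,\qquad \varepsilon_{i-1}\ge\varepsilon_i+2(|a_i|-1)v_i.
\end{equation}
Thus all $\delta_i$ and $\varepsilon_i$ are at least $1$. So $(u_i)$ is strictly increasing and $(v_i)$ is strictly decreasing.

\begin{lemma} \label{size}
Suppose $|a_i|\ge 2$.
\begin{enumerate}
\item We have $(|a_i|+1)\,|u_i-v_i|<p$.
\item If $|a_j|\ge 2$ for some $j\ne i$, then $(|a_i|+1)(u_i+v_i)\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=|a_i|$, $u=u_i$ and $v=v_i$. By \eqref{rec} and \eqref{wronskian},
\begin{equation} \label{plow}
p=|q_{i-1}r_i-2a_iq_ir_i-q_ir_{i+1}| \ge 2(a-1)uv+\delta_iv+\varepsilon_iu.
\end{equation}
Since $u,v\ge 1$ and $a \ge 2$, this gives $p>(2a-1)\max\{u,v\}\ge(a+1)|u-v|$, which is (1).

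We turn to (2). If $u,v\ge 2$, then $uv\ge u+v$, and \eqref{plow} gives
$$p\ge(2a-1)(u+v)\ge(a+1)(u+v).$$
If $u=1$, then $i=1$ and so $j>1$. By \eqref{growth} we have $\varepsilon_1\ge\varepsilon_{j-1}\ge 3$. Now \eqref{plow} gives
$$
p\ge(2a-1)v+3=(a+1)(1+v)+(a-2)(v-1)\ge(a+1)(u+v).
$$
If $v=1$, then $i=n$ and $\delta_n\ge\delta_{j+1}\ge 3$, and the same computation applies with $u$ and $v$ exchanged.
\end{proof}

Suppose that $\mu\gamma_1\mu^{-1}=\gamma_1^{-1}$ in some group. Then the recursion \eqref{rel} gives $\gamma_i=\gamma_1^{q_i}$ for all $i$, and the last relation becomes $\gamma_1^p=1$. Hence each $p$th root of unity $\zeta$ defines a representation $\tau_\zeta:G\to\SU(2)$ by
$$
\tau_\zeta(\mu)=\left[\begin{array}{cc}0&1\\-1&0\end{array}\right] \quad \text{and} \quad
\tau_\zeta(\gamma_i)=\left[\begin{array}{cc}\zeta^{q_i}&0\\0&\zeta^{-q_i}\end{array}\right].
$$
For $\zeta\ne1$ its image is binary dihedral. By \eqref{c}, $c(\tau_\zeta)$ is the value at $\zeta$ of a Laurent polynomial with integer coefficients. So roots of unity of the same order give Galois conjugate values.

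\begin{lemma} \label{dihedral}
Let $\zeta_\pm=\exp\big(2\pi\sqrt{-1}\,(1\pm q)/p\big)$. If $K$ is not fibered, then $c(\tau_{\zeta_+})>1$ or $c(\tau_{\zeta_-})>1$.
\end{lemma}

\begin{proof}
Let $F_m(\theta)=\sin^2(m\theta)/\sin^2\theta$, extended continuously by $F_m=m^2$ on $\pi\BZ$. This function is even and has period $\pi$, and $F_1=1$. Suppose $m\ge2$ and $0<\theta\le\pi/(m+1)$. Then $\theta<m\theta\le\pi-\theta$, so $\sin m\theta\ge\sin\theta$, with equality only if $\theta=\pi/(m+1)$. Hence, for $m \ge 2$,
\begin{equation} \label{F}
F_m(\theta)\ge1 \quad\text{if } |\theta|\le\frac{\pi}{m+1}, \qquad\quad
F_m(\theta)>1 \quad\text{if } |\theta|<\frac{\pi}{m+1}.
\end{equation}

By \eqref{cong} we have $(1\pm q)q_i\equiv q_i\pm r_i \pmod p$. Together with \eqref{D}, this gives
$$
c(\tau_{\zeta_\pm})=\prod_{i=1}^nF_{|a_i|}\Big(\frac{\pi(q_i\pm r_i)}{p}\Big).
$$
Since $K$ is not fibered, there is an index $k$ with $|a_k|\ge2$. Choose the sign so that $|q_k\pm r_k|=|u_k-v_k|$. By Lemma \ref{size}(1) and \eqref{F}, the $k$th factor is greater than $1$.

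Now let $i\ne k$. If $|a_i|=1$, the $i$th factor equals $1$. If $|a_i|\ge2$, then Lemma \ref{size}(2) applies with $j=k$. Since $|q_i\pm r_i|\le u_i+v_i$, the $i$th factor is at least $1$ by \eqref{F}.
\end{proof}

Finally we consider parabolic representations. The meridians of the two top arcs are $\mu$ and $\nu=\mu\gamma_1^{-1}$, and $\pi_1(H)=\la\mu\ra*\la\nu\ra$. For a variable $y$, define a representation of this free group by
\begin{equation} \label{par}
\pi_y(\mu)=\left[\begin{array}{cc}1&1\\0&1\end{array}\right] \quad \text{and} \quad
\pi_y(\nu)=\left[\begin{array}{cc}1&0\\-y&1\end{array}\right].
\end{equation}
Regard the $\gamma_i$ as elements of $\pi_1(H)$, and let
$$E(y)=\prod_{i=1}^nD_{|a_i|}\big(\pi_y(\gamma_i)\big)\in\BZ[y].$$

\begin{lemma} \label{degree}
We have $E(0)=(a_1\cdots a_n)^2$ and $\deg E<(p-1)/2$.
\end{lemma}

\begin{proof}
For $y=0$, every matrix in the image of $\pi_y$ has trace $2$. This gives $E(0)$.

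Each $\gamma_i$ is represented by a simple closed curve around two strands in a level sphere of the braid. Push this curve up to the top four-punctured sphere. The slopes of the resulting curves are the successive convergents of the continued fraction. Indeed, closing the braid after $i-1$ blocks, so that $\gamma_i$ bounds a disk below it, gives the knot or link $C(2a_1,\dots,2a_{i-1})$. Its determinant is $u_i$ by \eqref{rec}. Therefore $\gamma_i$ can be isotoped to meet $\gamma_0$ in $2u_i$ points.

The curve $\gamma_0$ bounds the disk in $H$ that realizes the splitting $\la\mu\ra*\la\nu\ra$. So $\gamma_i$ is conjugate to a product of $u_i$ powers of $\mu$ and $u_i$ powers of $\nu$. The entries of any power of $\pi_y(\nu)$ have degree at most $1$ in $y$. Hence $\deg\tr\pi_y(\gamma_i)\le u_i$. By \eqref{D} and \eqref{growth},
$$
\deg E\le\sum_{i=1}^n(|a_i|-1)u_i\le\frac{\delta_{n+1}-\delta_1}{2}=\frac{p-u_n-1}{2}<\frac{p-1}{2}. \qedhere
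$$
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}

From now on $K=C(2a_1,\dots,2a_n)$ is hyperbolic, so $q\not\equiv\pm1\pmod p$. The orders of $\zeta_+$ and $\zeta_-$ are therefore odd numbers greater than $1$, namely
$$p_\pm=\frac{p}{\gcd(p,1\pm q)}.$$

We need the following known results on the cone manifold $S^3(\alpha)$ with underlying space $S^3$ and cone angle $\alpha$ along $K$. There is an angle $\alpha_0\in[2\pi/3,\pi)$ such that $S^3(\alpha)$ is hyperbolic for $0<\alpha<\alpha_0$, Euclidean for $\alpha=\alpha_0$, and spherical for $\alpha_0<\alpha\le\pi$; see \cite{Po2, PW}. The hyperbolic and spherical structures are unique \cite{Ko, We2}. Lift the hyperbolic holonomies to $\SL_2(\BC)$, the rotational part of the Euclidean holonomy to $\SU(2)$, and the spherical holonomies to $\SU(2)\times\SU(2)$. Each spherical structure thus gives two characters. For suitable lifts the following hold.
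\begin{itemize}
\item[(a)] The hyperbolic characters are smooth points of the $\SL_2(\BC)$-character variety. They depend continuously on $\alpha$ and tend to a discrete faithful character as $\alpha\to0$ \cite{HK, Ko}.
\item[(b)] The Euclidean character is a smooth point. As $\alpha\to\alpha_0$, it is the limit of the hyperbolic characters and of both families of spherical characters \cite{Po1, PW}.
\item[(c)] For $\alpha_0<\alpha\le\pi$, both spherical characters are smooth points and depend continuously on $\alpha$ \cite{We1}.
\end{itemize}
Statement (b) requires that the cone manifold is not almost a product, and (c) requires that it has no Seifert fibration with the singular locus as a fiber. Both conditions hold because the exterior of $K$ is hyperbolic.

These results have the following consequence.

\begin{proposition} \label{prop}
Let $X_0$ be a canonical component of $K$. For each choice of sign, there is a root of unity $\xi_\pm$ of order $p_\pm$ such that the character of $\tau_{\xi_\pm}$ lies on $X_0$.
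\end{proposition}

\begin{proof}
A connected set of smooth points lies on a single irreducible component. So by (a)--(c), there is a canonical component $X_1$ that contains both characters of the spherical orbifold $S^3(\pi)$.

This orbifold is double covered by $L(p,q)$, and its group is dihedral of order $2p$. Under the holonomy $G\to\SO(4)$, the commutator subgroup of $G$ maps onto the cyclic subgroup of order $p$. In suitable coordinates, that subgroup is generated by
$$(z,w)\mapsto(\omega z,\omega^qw),\qquad \omega=\exp(2\pi\sqrt{-1}/p).$$
Identify $(z,w)$ with the quaternion $z+w\mathbf j$. Then this map is $h\mapsto e^{\mathbf i\theta_+}h\,e^{\mathbf i\theta_-}$, where $\theta_\pm=\pi(1\pm q)/p$. Its two projections to $\SO(3)$ are rotations through the angles $2\theta_\pm$, and these have orders $p_\pm$.

It follows that the two representations $G\to\SO(3)$ have dihedral images of orders $2p_+$ and $2p_-$. In each of them, $\gamma_1$ maps to a generator of the cyclic subgroup of order $p_\pm$, and $\mu$ maps to a half-turn that inverts it. Since $p_\pm$ is odd, such a representation is conjugate to the projection of $\tau_{\xi_\pm}$ for some $\xi_\pm$ of order $p_\pm$. Its two lifts to $\SU(2)$ differ only in the sign of the image of $\mu$, and they are conjugate by $\mathrm{diag}(\sqrt{-1},-\sqrt{-1})$. This proves the proposition for $X_1$.

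By Mostow rigidity, any two discrete faithful characters differ by complex conjugation, by twisting with the non-trivial homomorphism $G\to\{\pm1\}$, or by both. Each of them lies on a unique component. So these two operations act transitively on the canonical components. Both fix the characters of $\tau_{\xi_\pm}$, and the proposition follows for $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $K$ is not fibered. By Lemma \ref{dihedral}, we can choose the sign so that $c(\tau_{\zeta_\pm})>1$. The root of unity $\xi_\pm$ in Proposition \ref{prop} has the same order as $\zeta_\pm$. Hence $c(\tau_{\xi_\pm})$ is a Galois conjugate of a number greater than $1$, and so it is not $0$, $1$ or $-1$.

The regular function $c^3-c$ therefore does not vanish identically on the irreducible curve $X_0$, and it has only finitely many zeros there. At every other point of $X_0$, Lemma \ref{lead} shows that the twisted Alexander polynomial has degree $4g-2$ and is not monic.

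If $K$ is fibered, then $c=1$ and every character on $X_0$ is monic. This gives the last assertion.
\end{proof}

\begin{remark}
The choice of sign cannot be avoided. For the non-fibered knot $7_4=C(4,-4)$ we have $p=15$, $(q_1,q_2)=(1,-4)$ and $(r_1,r_2)=(-4,1)$. Hence $p_+=5$ and $p_-=3$, and
$$c(\tau_{\zeta_+})=16\cos^4(\pi/5)>1,\qquad c(\tau_{\zeta_-})=16\cos^4(\pi/3)=1.$$
So one of the two dihedral characters given by Proposition \ref{prop} is monic.
\end{remark}

\begin{proof}[Proof of Theorem \ref{second}]
The $\gamma_i$ are null-homologous, so $c(\rho_0)$ does not depend on the choice of lift. We may therefore assume that $\rho_0$ is given by \eqref{par} with $y=y_0$. By \cite{Ri}, $y_0$ is a root of the Riley polynomial of $K$. This is an integer polynomial of degree $(p-1)/2$ whose leading and constant coefficients are $\pm1$. In particular, $y_0$ is an algebraic unit.

If $K$ is fibered, the assertions about degree and leading coefficient follow from Lemma \ref{lead} with $c=1$. In proving them we may thus assume $|a_1\cdots a_n|\ge2$.

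(1) By Lemma \ref{degree}, the polynomials $E$, $E-1$ and $E+1$ are non-zero and have degree less than $(p-1)/2$. If the Riley polynomial is irreducible, then none of them vanishes at $y_0$. So $c(\rho_0)=E(y_0)\notin\{0,1,-1\}$, and Lemma \ref{lead} applies.

We recall why the stated criterion gives irreducibility. Suppose $p$ is prime, and reduce $\rho_0$ modulo a prime ideal of $\BZ[y_0]$ above $2$. The images of $\mu$ and $\nu$ become involutions. So the image of $\gamma_1=\nu^{-1}\mu$ is inverted by that of $\mu$, and hence has order dividing $p$. Its trace is the residue $\bar y_0$, which is non-zero since $y_0$ is a unit. Thus $\bar y_0=\eta+\eta^{-1}$ for a primitive $p$th root of unity $\eta\in\overline{\mathbb F}_2$. The degree of $\eta+\eta^{-1}$ over $\mathbb F_2$ is the order of $2$ in $(\BZ/p)^\times/\{\pm1\}$. If this order is $(p-1)/2$, then $y_0$ has degree $(p-1)/2$ over $\BQ$, and the Riley polynomial is irreducible.

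(2) If $U\in\SL_2(\BC)$ has eigenvalues $\lambda^{\pm1}$, then $\Ad U$ has eigenvalues $1$ and $\lambda^{\pm2}$. Hence $D_m(\Ad U)=m\,D_m(U^2)$, and
$$
c(\Ad\rho_0)=|a_1\cdots a_n|\,\prod_{i=1}^nD_{|a_i|}\big(\rho_0(\gamma_i)^2\big).
$$
The number $D_m(U^2)$ vanishes only if $\lambda^2$ is a root of unity other than $1$, and in that case $U$ is elliptic. The group $\rho_0(G)$ has no elliptic elements, so $c(\Ad\rho_0)\ne0$. Moreover, each factor of the product lies in $\BZ[y_0]$. Thus $c(\Ad\rho_0)$ is $|a_1\cdots a_n|$ times an algebraic integer, and it cannot equal $\pm1$. By Lemma \ref{lead} with $d=3$, the polynomial $\Delta_{K,\Ad\rho_0}$ has degree $6g-3$ and is not monic.
\end{proof}

\end{document}
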